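# A short verification proof of the finite cumulant tower theorem in small-noise filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurisaki proved that the small-noise expansion coefficients of the conditional cumulants of a nonlinear filter solve a finite triangular system whose first layer is the Kalman–Bucy filter. We give a short, self-contained proof under the same hypotheses, including the explicit equations in every dimension. A degree count produces a finite solution of the system, and uniqueness for linear ordinary differential equations identifies it with the cumulant coefficients. The proof never differentiates a conditional expectation, and it uses no Gaussian smoothing theorem, Wiener chaos or diagram formula.

## 1. Introduction

### Known results

Consider a diffusion with noise of size $\epsilon$, observed in additive white noise. Kurisaki justified an expansion of the filter in $\epsilon$ in [K1]. In [K2] he reduced its coefficients to a finite system, using Wick's formula and a calculus of non-adapted integrals.

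The sharpest result is the main theorem of [K]. Let $A_r^{[k]}$ be the coefficient of $\epsilon^k$ in the $r$-th conditional cumulant. Its equation involves only itself, $A_{r+1}^{[k+1]}$, and coefficients with a smaller value of $k-r$. Moreover $A_r^{[k]}=0$ for $k<2r-2$, so the system closes. This is Theorem 2.1 of [K], made precise in Theorems 4.6, 6.10 and 6.11 and Corollary 6.13 there. I know of no other proof.

The proof in [K] first derives the dynamics of the conditional expectations that define the coefficients. Each cumulant rank is driven by the next, so this hierarchy is a priori infinite. A separate argument shows that it terminates.

### What is new

The theorem is Kurisaki's, and the contribution here is a simpler proof. We reverse the logic: we construct a terminating solution and then verify that it is the right one. One verification gives the equations, the termination and the Kalman–Bucy layer together. The following parts of the original proof are no longer needed.

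| In [K] | Here |
|---|---|
| Generalized Zakai and Kushner–Stratonovich equations, proved with optional projections and a regularization argument (§5) | A linear ODE for ordinary expectations (Step 3) |
| Termination via a mixed-cumulant expansion, an imported theorem on conditional Gaussianity of the driving path, conditional Wiener chaos and the diagram formula (§4.2) | A degree count (Step 1) |
| Congruences between truncated exponentials, logarithms and inverses (Propositions 4.1, 6.2, 6.7) | The identity $e^{-K}p(\nabla)e^K=p(\nabla+\nabla K)1$ |

Section 3 is the whole proof. Section 4 is a supplement: it reproves the remainder estimate that [K] imports from [K1], so that nothing here depends on those papers.

### Tools and credit

We use textbook stochastic calculus, Fourier uniqueness, and the standard fact that underlies the definition of the coefficients. If an SDE has coefficients with bounded derivatives of all orders in the state and a parameter, its solution is a smooth function of the parameter with values in $L^q(\Omega;C[0,T])$, for every $q<\infty$. The derivatives solve the formally differentiated equations [Kr, §2.8].

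Several ideas have precedents. Perturbing the Zakai equation around a linear model goes back at least to Hazewinkel [H], and Fujii [F] does so in Fourier variables. The logarithmic transformation is classical [FM], and our equation (10) is a rescaled form of [K, Proposition 6.2]. Testing against functionals of the observation is the idea behind duality proofs of uniqueness [Bs] and the propagator equations of [LMR]. Lemma 2 is a variant of an estimate of Beneš [Be].

## 2. Setting and statement

### The model

The hypotheses are those of [K]. Let $V,W$ be independent multidimensional Brownian motions under $\mathbb P$. Let $a,b,h$ be smooth on $\mathbb R^d\times(-1,1)$, with $b(x,0)=0$. Assume that $a,b$ and all their derivatives are bounded, and that $h$ and each of its derivatives grow at most polynomially in $x$, uniformly in $\epsilon$. Let $\sigma(t)$ be deterministic and locally square integrable, and assume that $R=\sigma\sigma^\top$ has a bounded inverse.

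Fix $T>0$, $\epsilon\in[0,1)$ and $\lambda\in[0,1]$. Write $x_t=X_t^0$ for the noiseless trajectory, where
$$
\begin{aligned}
dX^\epsilon&=a(X^\epsilon,\epsilon)\,dt+b(X^\epsilon,\epsilon)\,dV,\qquad X_0^\epsilon=x_0,\\
dY&=H^\epsilon\,dt+\sigma\,dW,\qquad Y_0=0,\\
H_t^\epsilon&=h(x_t,0)+\lambda\,\frac{h(X_t^\epsilon,\epsilon)-h(x_t,0)}{\epsilon}.
\end{aligned}\tag{1}
$$
At $\epsilon=0$ the quotient means the derivative. The original filtering problem is the case $\lambda=\epsilon$. Put $\beta=bb^\top$ and $\phi^{[\ell,q]}=\partial_x^\ell\partial_\epsilon^q\phi(x_t,0)$. We often suppress $t$.

Let $\mathcal Y_t$ be the completed filtration of $Y$, or equivalently of $\bar Y=\int R^{-1/2}dY$. Write
$$
\mathcal E(g)_t=\exp\Big(\int_0^t g\cdot d\bar Y-\frac12\int_0^t|g|^2ds\Big).
$$
Since $H^\epsilon$ is independent of $W$, the measure $d\mathbb Q=\mathcal E(R^{-1/2}H^\epsilon)_T^{-1}d\mathbb P$ is a probability equivalent to $\mathbb P$. By Girsanov's theorem, $(V,\bar Y)$ is a standard Brownian motion under $\mathbb Q$. Throughout, $\mathbb E$ denotes expectation under $\mathbb Q$.

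### The coefficients

Let $z$ be a formal variable. A superscript $(n)$ denotes the coefficient of $z^n$. Define the following as Taylor series in $z$:
$$
\begin{gathered}
\mathbf a(y)=\frac{a(x_t+zy,z)-a(x_t,0)}z,\qquad
\mathbf b(y)=\frac{b(x_t+zy,z)}z,\qquad
\boldsymbol\beta=\mathbf b\mathbf b^\top,\\
\mathbf g(y)=R^{-1/2}\Big(h(x_t,0)+\lambda\,\frac{h(x_t+zy,z)-h(x_t,0)}z\Big).
\end{gathered}\tag{2}
$$
Each $z^n$-coefficient is a polynomial in $y$ whose coefficients are deterministic and bounded on $[0,T]$. Their degrees satisfy
$$
\deg\mathbf a^{(n)},\ \deg\mathbf g^{(n)}\le n+1,\qquad
\deg\mathbf b^{(n)},\ \deg\boldsymbol\beta^{(n)}\le n,\tag{3}
$$
where the second pair of bounds uses $b(x,0)=0$. In particular
$$
\mathbf a^{(0)}(y)=\alpha+My,\qquad \mathbf g^{(0)}(y)=c+Cy,\qquad \boldsymbol\beta^{(0)}=\Sigma,
$$
with $\alpha=a^{[0,1]}$, $M=a^{[1,0]}$, $c=R^{-1/2}(h^{[0,0]}+\lambda h^{[0,1]})$, $C=\lambda R^{-1/2}h^{[1,0]}$ and $\Sigma=\frac12\beta^{[0,2]}$.

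Let $\xi_t$ be the Taylor series of $(X_t^z-x_t)/z$, and let $Z$ be that of the likelihood. Thus
$$
d\xi=\mathbf a(\xi)\,dt+\mathbf b(\xi)\,dV,\qquad \xi_0=0,\qquad Z=\mathcal E(\mathbf g(\xi)).\tag{4}
$$
Expanding Bayes' formula gives, for polynomials $f$, the formal conditional moments
$$
\mathbb E[f(x_t+z\xi_t)Z_t\mid\mathcal Y_t]\,\big/\,\mathbb E[Z_t\mid\mathcal Y_t].
$$
Expectations are taken coefficientwise, and Step 2 below shows that they exist. The symmetric tensor $A_{r,t}^{[k]}$ is the coefficient of $z^k$ in the $r$-th cumulant formed from these moments. Its **degree** is $k-r+1$.

This is the definition of $\mathsf A_{r,t}^{[k],\lambda,\epsilon}$ in [K, §§3.4, 4.1]. Indeed, with $\tilde g=c+C\xi^{(0)}$, the weight $\tilde Z$ used there is $Z^{(0)}=\mathcal E(\tilde g)$. The quotient $J=Z/Z^{(0)}$ solves $dJ=J(\mathbf g(\xi)-\tilde g)\cdot(d\bar Y-\tilde g\,dt)$, and iterating this equation gives the integrals $\mathsf I^{[k]}=J^{(k)}$ of [K].

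The $r$-th cumulant of $x_t+z\xi_t$ is $z^r$ times that of $\xi_t$, plus $x_t$ if $r=1$. Hence $A_1^{[0]}=x_t$, all other coefficients with $k<r$ vanish, and, as formal series in $z$ and $u=(u_1,\dots,u_d)$,
$$
\log\mathbb E[e^{u\cdot\xi_t}Z_t\mid\mathcal Y_t]
=\log\mathbb E[Z_t\mid\mathcal Y_t]+\sum_{n\ge0}z^n\sum_{r\ge1}\frac{A_{r,t}^{[n+r]}[u^{\otimes r}]}{r!}.\tag{5}
$$

The explicit equations use the Bell tensors of [K]. They are symmetric in each of their two groups of slots and are defined by
$$
\exp\Big(\sum_{i\ge1,\ j\ge0,\ k\ge i+j}z^k\,\frac{A_{i+j}^{[k]}[y^{\otimes i},u^{\otimes j}]}{i!\,j!}\Big)
=\sum_{k,\ell,r\ge0}z^k\,\frac{B_{\ell,r}^{[k]}[y^{\otimes\ell},u^{\otimes r}]}{\ell!\,r!}.\tag{6}
$$
Clearly $B_{\ell,r}^{[k]}=0$ for $k<\ell+r$. For $\phi=a,\beta,h$, contract over the first $\ell$ slots and abbreviate
$$
\phi_r^{\{k\}}=\sum_{\ell+q\le k-r}\frac1{\ell!\,q!}\,\phi^{[\ell,q]}\big[B_{\ell,r}^{[k-q]}\big].
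$$
Below, $\operatorname{Sym}$ is normalized symmetrization, and a matrix acts on the first index of a tensor.

**Theorem 1** (Kurisaki). *The coefficients $A_r^{[k]}$ with $k\ge1$ have continuous versions that start at zero and have the following properties.*

**(a)** *$A_r^{[k]}=0$ whenever $k<2r-2$.*

**(b)** *Put $m=A_1^{[1]}$, $S=A_2^{[2]}$ and $d\bar\nu=d\bar Y-(c+Cm)\,dt$. Then*
$$
dm=(\alpha+Mm)\,dt+SC^\top d\bar\nu,\qquad \dot S=MS+SM^\top+\Sigma-SC^\top CS.\tag{7}
$$

**(c)** *Put $\Gamma=M-SC^\top C$. For $1\le r<k$,*
$$
dA_r^{[k]}=\big\{r\operatorname{Sym}(\Gamma A_r^{[k]})+F_r^{[k]}\big\}dt+\big\{CA_{r+1}^{[k+1]}+G_r^{[k]}\big\}\cdot d\bar\nu,
$$
*where $F_r^{[k]},G_r^{[k]}$ are polynomials, determined by the model, in the coefficients of degree at most $k-r$. Thus, given the lower degrees, the coefficients of degree $j\ge2$ are found from linear equations in the order $A_{j+1}^{[2j]},A_j^{[2j-1]},\dots,A_1^{[j]}$.*

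**(d)** *Explicitly, for $1\le r<k$ and $d\nu=R^{1/2}d\bar\nu$,*
$$
\begin{aligned}
dA_r^{[k]}=\operatorname{Sym}\Big\{&r\big(a_{r-1}^{\{k\}}-\lambda^2S(h^{[1,0]})^\top R^{-1}h_{r-1}^{\{k\}}\big)+\binom r2\beta_{r-2}^{\{k\}}\\
&-\frac{\lambda^2}2\sum_{p=0}^r\binom rp\sum_{\substack{k_1+k_2=k+2\\ k_1\ge p+2,\ k_2\ge r-p+2}}R^{-1}\big[h_p^{\{k_1\}},h_{r-p}^{\{k_2\}}\big]\Big\}dt\\
&+\lambda\,h_r^{\{k+1\}}\cdot R^{-1}d\nu.
\end{aligned}\tag{8}
$$
*The $\beta$ term is absent when $r=1$.*

Equation (8) is exactly [K, Theorem 6.10]. There the terms with $(\ell,q)=(1,0)$ are displayed separately, using $B_{1,r}^{[k]}=A_{r+1}^{[k]}$. Terms are also omitted there when they vanish because $B_{0,r}^{[k]}=\mathbf 1_{\{k=r=0\}}$, or because $\beta^{[\ell,q]}=0$ for $q<2$.

## 3. Proof of Theorem 1

We work in $\mathbb R[[u,z]]$ and write $\nabla=\nabla_u$. If $\mathbf p$ is one of the series (2), each coefficient of $\mathbf p(\nabla)\Phi$ is a finite linear combination of coefficients of $\Phi$. Each coefficient of an identity below therefore involves only finitely many real processes, and Itô's formula applies as usual.

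Put
$$
U=e^{u\cdot\xi}Z,\qquad
\mathcal L\Phi=u\cdot\mathbf a(\nabla)\Phi+\tfrac12u^\top\big(\boldsymbol\beta(\nabla)\Phi\big)u.
$$
Since $\mathbf p(\xi)U=\mathbf p(\nabla)U$, Itô's formula and (4) give
$$
dU=\mathcal LU\,dt+\mathbf g(\nabla)U\cdot d\bar Y+u^\top\big(\mathbf b(\nabla)U\big)dV,\qquad U_0=1.\tag{9}
$$
We shall construct a $\mathcal Y_t$-adapted series $K$, with $\deg_uK^{(n)}\le n+2$, such that $e^K$ solves (9) without the $dV$ term. We then verify that $\mathbb E[U_t\mid\mathcal Y_t]=e^{K_t}$.

### Step 1. A terminating solution

Given a series $K$, write
$$
\hat{\mathbf p}=e^{-K}\mathbf p(\nabla)e^K=\mathbf p(\nabla+\nabla K)1.
$$
By Itô's formula, $e^K$ solves the required equation if
$$
dK=\big(u\cdot\hat{\mathbf a}+\tfrac12u^\top\hat{\boldsymbol\beta}u-\tfrac12\hat{\mathbf g}\cdot\hat{\mathbf g}\big)dt+\hat{\mathbf g}\cdot d\bar Y,\qquad K_0=0.\tag{10}
$$

**The degree count.** Give the monomials $z^nu^\mu$ and $z^ny^\mu$ the weight $|\mu|-n$. Suppose that $\deg K^{(n)}\le n+2$ for all $n$, that is, all monomials of $K$ have weight at most $2$. Then the operator $\partial_i+\partial_iK$ raises weight by at most one, just as multiplication by $y_i$ does. So $\mathbf p\mapsto\hat{\mathbf p}$ does not increase weight, and (3) gives
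$$
\deg\hat{\mathbf a}^{(n)},\ \deg\hat{\mathbf g}^{(n)}\le n+1,\qquad \deg\hat{\boldsymbol\beta}^{(n)}\le n.\tag{11}
$$
We now solve (10) one power of $z$ at a time.

**Order zero.** For the moment, *define* $m,S,\bar\nu$ by the equations in (b), with zero initial values. The Riccati equation does not blow up. Indeed, it reads $\dot S=\tilde MS+S\tilde M^\top+\Sigma$ with $\tilde M=M-\frac12SC^\top C$. Hence $S\ge0$, and so $\operatorname{tr}\dot S\le2|M|\operatorname{tr}S+\operatorname{tr}\Sigma$. Given $S$, the equation for $m$ is linear. Put
$$
\gamma=c+Cm,\qquad K^{(0)}=\log\mathcal E(\gamma)+m\cdot u+\tfrac12u^\top Su.
$$
Then $\hat{\mathbf a}^{(0)}=\alpha+M(m+Su)$, $\hat{\boldsymbol\beta}^{(0)}=\Sigma$ and $\hat{\mathbf g}^{(0)}=\gamma+CSu$. At order $z^0$, the parts of (10) of degrees $0,1,2$ in $u$ are precisely the equations for $\log\mathcal E(\gamma)$, $m$ and $S$.

**Order $n\ge1$.** Since $d\bar\nu=d\bar Y-\gamma\,dt$, the coefficient of $z^n$ in (10) is
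$$
\begin{aligned}
dK^{(n)}={}&\Big(u\cdot\big(\hat{\mathbf a}^{(n)}-SC^\top\hat{\mathbf g}^{(n)}\big)+\tfrac12u^\top\hat{\boldsymbol\beta}^{(n)}u-\tfrac12\sum_{i=1}^{n-1}\hat{\mathbf g}^{(i)}\cdot\hat{\mathbf g}^{(n-i)}\Big)dt\\
&+\hat{\mathbf g}^{(n)}\cdot d\bar\nu.
\end{aligned}\tag{12}
$$
No $K^{(j)}$ with $j>n$ occurs on the right. The unknown $K^{(n)}$ enters only through $\mathbf a^{(0)}$ and $\mathbf g^{(0)}$: it contributes $M\nabla K^{(n)}$ to $\hat{\mathbf a}^{(n)}$ and $C\nabla K^{(n)}$ to $\hat{\mathbf g}^{(n)}$. Thus (12) reads
$$
dK^{(n)}=\big(u\cdot\Gamma\nabla K^{(n)}+F\big)dt+\big(C\nabla K^{(n)}+G\big)\cdot d\bar\nu,
$$
where $F$ and $G$ depend polynomially on the nonconstant coefficients of $K^{(0)},\dots,K^{(n-1)}$.

Suppose these lower orders have been constructed with the required degrees. Applying (11) to $\sum_{j<n}z^jK^{(j)}$ gives $\deg F\le n+2$ and $\deg G\le n+1$. Let $\kappa_r,F_r,G_r$ be the homogeneous parts of degree $r$ in $u$ of $K^{(n)},F,G$. We must solve
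$$
d\kappa_r=(u\cdot\Gamma\nabla\kappa_r+F_r)\,dt+(C\nabla\kappa_{r+1}+G_r)\cdot d\bar\nu,\qquad r\ge0,\tag{13}
$$
with zero initial values. For $r>n+2$, take $\kappa_r=0$. Then solve for $r=n+2,\dots,0$ in turn by variation of constants. This is possible because $u\cdot\Gamma\nabla$ is a bounded deterministic operator on the finite-dimensional space of forms of degree $r$. This completes the construction of $K$.

### Step 2. Integrability

Call a continuous adapted process *tame* if the supremum of its absolute value on $[0,T]$ lies in every $L^q(\mathbb Q)$, $q<\infty$. By the Hölder and Burkholder–Davis–Gundy (BDG) inequalities, sums and products of tame processes are tame. So are their integrals, with bounded deterministic factors, against $dt$, $dV$ and $d\bar Y$. Hence variation of constants preserves tameness.

By (4), $d\xi^{(n)}$ is $M\xi^{(n)}dt$ plus terms polynomial in the lower coefficients. It follows by induction that all coefficients of $\xi$ and $\log Z$ are tame. Likewise $m$ is tame, and then so are all coefficients of $K$.

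Consequently, each coefficient of $U$ is a tame process times $\mathcal E(c+C\xi^{(0)})$, and each coefficient of $e^K$ is a tame process times $\mathcal E(c+Cm)$. The next lemma covers both exponentials.

**Lemma 2.** *Let $d\eta=(\mu_0+\mu_1\eta)\,dt+\tau_1dV+\tau_2\,d\bar Y$, $\eta_0=0$, with bounded deterministic coefficients, and put $g=c+C\eta$. Then $\sup_{t\le T}\mathcal E(g)_t\in L^q(\mathbb Q)$ for some $q>1$.*

*Proof.* Put $w=1+|\eta|^2$ and $\tau=(\tau_1,\tau_2)$. For $1<p\le2$ and a smooth function $0<\theta_t\le1$, let $\Psi=\mathcal E(g)^pe^{\theta w}$. Its drift, divided by $\Psi$, is
$$
\tfrac{p(p-1)}2|g|^2+\dot\theta w+\theta\big\{2\eta\cdot(\mu_0+\mu_1\eta+p\tau_2g)+|\tau|^2+2\theta|\tau^\top\eta|^2\big\}.
$$
This is at most $\{L(p-1)+L\theta+\dot\theta\}w$, for a constant $L\ge1$ independent of $p$ and $\theta$. Choose $\theta_t=e^{-(L+1)t}$ and $p=1+\theta_T/L$. The bound becomes $(\theta_T-\theta_t)w\le0$, so $\Psi$ is a positive supermartingale with $\Psi_0=e$. The maximal inequality gives $\mathbb Q(\sup_t\mathcal E(g)_t>s)\le e\,s^{-p}$. Take $1<q<p$. ∎

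By Hölder's inequality, every coefficient of $U$ and of $e^K$ therefore has its supremum in $L^q(\mathbb Q)$ for some $q>1$.

### Step 3. Verification

The difference $D=U-e^K$ satisfies
$$
dD=\mathcal LD\,dt+\mathbf g(\nabla)D\cdot d\bar Y+u^\top\big(\mathbf b(\nabla)U\big)dV,\qquad D_0=0.
$$
Let $f$ be a deterministic step function. Put
$$
I_t=\int_0^tf\cdot d\bar Y,\qquad \varphi_j(t)=\mathbb E[I_t^{\,j}D_t]\quad(j\ge0),\qquad \varphi_{-1}=\varphi_{-2}=0.
$$
Apply Itô's formula to $I^jD$. The $dV$ term has zero covariation with $I$, and all stochastic integrals are martingales by Step 2 and BDG. Hence
$$
\varphi_j(t)=\int_0^t\Big(\mathcal L\varphi_j+j\,f\cdot\mathbf g(\nabla)\varphi_{j-1}+\binom j2|f|^2\varphi_{j-2}\Big)ds.
$$

We show by induction on $j$ that $\varphi_j=0$. The induction hypothesis leaves $\varphi_j(t)=\int_0^t\mathcal L\varphi_j\,ds$. By (3), $\mathcal L$ is made of terms $z^nu_i\partial^\mu$ with $|\mu|\le n+1$ and terms $z^nu_iu_l\partial^\mu$ with $|\mu|\le n$. None of them lowers total degree in $(u,z)$. So, for every $N$, the finitely many coefficients of $\varphi_j$ of total degree at most $N$ solve a closed homogeneous linear ODE, with bounded coefficients and zero initial value. They therefore vanish.

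Let $\Delta$ be any coefficient of $D_t$. We have shown that $\mathbb E[I_t^{\,j}\Delta]=0$ for all $j$. Since $I_t$ is Gaussian and $\Delta\in L^q$ for some $q>1$, the variable $e^{|I_t|}|\Delta|$ is integrable. Summing the exponential series gives
$$
\mathbb E\Big[\Delta\exp\Big(i\int_0^tf\cdot d\bar Y\Big)\Big]=0
$$
for every step function $f$. By Fourier uniqueness, $\mathbb E[\Delta\mid\bar Y_{t_1},\dots,\bar Y_{t_l}]=0$ for all $t_1,\dots,t_l\le t$. A monotone class argument gives $\mathbb E[\Delta\mid\mathcal Y_t]=0$. Since $K_t$ is $\mathcal Y_t$-measurable,
$$
\mathbb E[e^{u\cdot\xi_t}Z_t\mid\mathcal Y_t]=e^{K_t}.\tag{14}
$$

### Step 4. Reading off the theorem

Comparing (14) with (5) gives
$$
A_r^{[n+r]}=\nabla^rK^{(n)}\big|_{u=0}\qquad(n\ge0,\ r\ge1).
$$
The right side is continuous and starts at zero. It vanishes for $r>n+2$, which for $k=n+r$ means $k<2r-2$. The case $k<r$ was settled before (5), so (a) follows. The formula for $K^{(0)}$ gives (b), and applying $\nabla^r$ to (13) gives (c).

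For (d), replace $(y,u)$ by $(y/z,u/z)$ in (6). The left side becomes $e^{K(u+y)-K(u)}$. Differentiating $\ell$ times at $y=0$ gives
$$
e^{-K}\nabla^\ell e^K=\sum_{k,r}z^{k-\ell-r}\,\frac{B_{\ell,r}^{[k]}[\,\cdot\,,u^{\otimes r}]}{r!}.
$$
The hat operation therefore sends
$$
\phi(x_t+zy,z)=\sum_{\ell,q}z^{\ell+q}\,\frac{\phi^{[\ell,q]}[y^{\otimes\ell}]}{\ell!\,q!}
\qquad\text{to}\qquad
\sum_{k,r}z^{k-r}\,\frac{\phi_r^{\{k\}}[u^{\otimes r}]}{r!}.
$$
By (2), for $n\ge1$ the $r$-th derivatives at $u=0$ of $\hat{\mathbf a}^{(n)}$, $\hat{\boldsymbol\beta}^{(n)}$ and $\hat{\mathbf g}^{(n)}$ are, respectively,
$$
a_r^{\{n+r+1\}},\qquad \beta_r^{\{n+r+2\}},\qquad \lambda R^{-1/2}h_r^{\{n+r+1\}}.
$$
Apply $\nabla^r|_{u=0}$ to (12) with $n=k-r$. Leibniz's rule gives (8) term by term. In the quadratic term the indices are $k_1=i+p+1$ and $k_2=(n-i)+(r-p)+1$, so $1\le i\le n-1$ is exactly the stated range.

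Since $\mathbb P$ and $\mathbb Q$ are equivalent, all these equations also hold under $\mathbb P$. ∎

## 4. Supplement: the remainder estimate

That the $A_r^{[k]}$ are asymptotic coefficients is deduced in [K] from [K1, Theorem 4.10]. Here is a direct proof. All bounds are uniform over $t\le T$, $\lambda\in[0,1]$ and $0<\epsilon\le\frac12$, so they cover the case $\lambda=\epsilon$. "Tight" means bounded in $\mathbb P$-probability over this range.

**Proposition 3.** *For all $r\ge1$ and $n\ge0$, the family*
$$
\epsilon^{-n-1}\Big(\operatorname{cum}_r^{\mathbb P}(X_t^\epsilon\mid\mathcal Y_t)-\sum_{k=0}^n\epsilon^kA_{r,t}^{[k]}\Big)
$$
*is tight.*

*Proof.* Keep $\mathbb Q$ and $\bar Y$ fixed. For $\delta\in[0,\frac12]$ put
$$
\bar X^\delta=(X^\delta-x)/\delta,\qquad \Lambda^\delta=\log\mathcal E(R^{-1/2}H^\delta),\qquad d\mathbb P^\delta=e^{\Lambda_T^\delta}d\mathbb Q.
$$
Each $\mathbb P^\delta$ is a probability, because $H^\delta$ is $\mathbb Q$-independent of $\bar Y$. Also $\mathbb P^\epsilon=\mathbb P$.

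Difference quotients are averages of derivatives, so $\bar X_t^\delta$ and $\Lambda_t^\delta$ are smooth in $\delta$ in every $L^q(\mathbb Q)$. By Sobolev embedding they have almost surely smooth versions. Their Taylor series at zero are $\xi_t$ and $\log Z_t$.

Under $\mathbb P^\delta$, the pair $(V,\bar Y-\int R^{-1/2}H^\delta ds)$ is a Brownian motion. By BDG, the variables $\partial_\delta^i\bar X_t^\delta$ and $\partial_\delta^i\Lambda_t^\delta$, for each $i\ge0$, have uniformly bounded $\mathbb P^\delta$-moments of each order. For a polynomial $f$,
$$
\partial_\delta^j\big(f(\bar X_t^\delta)e^{\Lambda_t^\delta}\big)=e^{\Lambda_t^\delta}\,\Pi_j,
$$
where $\Pi_j$ is a polynomial in these variables. The $L^1(\mathbb Q)$ norm of this derivative equals $\mathbb E_{\mathbb P^\delta}|\Pi_j|$, which is bounded. Taylor's formula with integral remainder now gives
$$
\rho(f):=\mathbb E\big[f(\bar X_t^\epsilon)e^{\Lambda_t^\epsilon}\mid\mathcal Y_t\big]=\sum_{j=0}^n\epsilon^j\rho_j(f)+\epsilon^{n+1}\zeta.
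$$
Here $\sum_jz^j\rho_j(f)=\mathbb E[f(\xi_t)Z_t\mid\mathcal Y_t]$, and $\zeta$ and each $\rho_j(f)$ are bounded in $L^1(\mathbb Q)$.

Any family bounded in $L^1(\mathbb Q)$ is tight. Indeed, for every event $E$ and every $N$,
$$
\mathbb P(E)\le e^N\mathbb Q(E)+\mathbb P(\Lambda_T^\epsilon>N),
$$
and $\Lambda_T^\epsilon$ is bounded in $L^1(\mathbb P)$.

It remains to control two denominators. The variable $1/\rho(1)$ has $\mathbb P$-mean one, so it is tight. By (14), $\log\rho_0(1)=\log\mathcal E(c+Cm)_t$. This is bounded in $L^1(\mathbb Q)$, since $c$, $C$ and $S$ are bounded uniformly in $\lambda$. So $1/\rho_0(1)$ is tight too.

We may therefore divide the expansions. By Bayes' formula, $\mathbb E_{\mathbb P}[f(\bar X_t^\epsilon)\mid\mathcal Y_t]=\rho(f)/\rho(1)$. Its expansion is the formal quotient, with tight coefficients and a remainder equal to $\epsilon^{n+1}$ times a tight family. Cumulants are polynomials in moments, and $X_t^\epsilon=x_t+\epsilon\bar X_t^\epsilon$, so the claim follows from the definition of $A_r^{[k]}$. ∎

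## References

[Be] V. E. Beneš, Existence of optimal stochastic control laws, *SIAM J. Control* 9 (1971), 446–472.

[Bs] A. Bensoussan, *Stochastic Control of Partially Observable Systems*, Cambridge University Press, 1992.

[F] M. Fujii, Momentum-space approach to asymptotic expansion for stochastic filtering, *Ann. Inst. Statist. Math.* 66 (2014); arXiv:1209.1893.

[FM] W. H. Fleming and S. K. Mitter, Optimal control and nonlinear filtering for nondegenerate diffusion processes, *Stochastics* 8 (1982), 63–77.

[H] M. Hazewinkel, On deformations, approximations and nonlinear filtering, *Systems & Control Letters* 1 (1981).

[K] M. Kurisaki, Finite cumulant towers for small-system-noise expansions in nonlinear filtering, arXiv:2610.21986 (2026).

[K1] M. Kurisaki, Asymptotic expansion of the Kallianpur–Striebel formula under perturbations of linear models, arXiv:2608.05842 (2026).

[K2] M. Kurisaki, Finite-dimensional recursions for small-noise expansions in nonlinear filtering, arXiv:2609.18229 (2026).

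[Kr] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[LMR] S. Lototsky, R. Mikulevicius and B. L. Rozovskii, Nonlinear filtering revisited: a spectral approach, *SIAM J. Control Optim.* 35 (1997), 435–461.
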